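\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\GH}{d_{GH}}
\newcommand{\GHn}{\mathcal{GH}^{\leq n}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spd}{sp}

\title{The Euclidean distortion of the Gromov-Hausdorff space\\ of metric spaces with at most $n$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

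\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant, the distortion needed to embed the Gromov-Hausdorff space of metric spaces with at most $n$ points into a Hilbert space. Zava proved that this space admits a coarse embedding and asked whether it admits a bi-Lipschitz one. We construct an embedding with distortion $O(n)$ into a Euclidean space of dimension $O(n^6)$. The order of the distortion is optimal, since no embedding into a Hilbert space has distortion less than $\sqrt{n(n-1)/2}$. The embedding is built from the square roots of the laws of random descriptions of a metric space at the various scales.
\end{abstract}

{\footnotesize
\noindent MSC2020: 51F30, 46B85, 30L05.

\noindent Keywords: Gromov-Hausdorff distance, stable invariants, bi-Lipschitz embeddings, Euclidean distortion, Hellinger distance.\par}

\section{Introduction}

The Gromov-Hausdorff distance $\GH$ compares compact metric spaces without reference to an ambient space (see \cite{BBI}). In data analysis it is a standard model for the dissimilarity of point clouds. As it is hard to handle directly, one usually replaces a space by an invariant, preferably a vector, that depends on it in a stable way (\cite{Mem}). It is then natural to ask how faithful such an invariant can be.

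A map $\psi$ between metric spaces has {\em distortion at most $D$} if, for some $s>0$ and all $x,y$,
$$s\cdot d(x,y)\leq d(\psi(x),\psi(y))\leq Ds\cdot d(x,y).$$
The {\em Euclidean distortion} $c_2(M)$ of a metric space $M$ is the infimum of the distortions of its embeddings into Hilbert spaces. We study it for the space $\GHn$ of isometry classes of non-empty metric spaces with at most $n$ points, and for its subspace $\GHn_{\leq R}$ of spaces of diameter at most $R$.

Zava proved in \cite{Zav} that $\GHn$ has asymptotic dimension $n(n-1)/2$, and deduced that it embeds coarsely into a Hilbert space. He also showed that this fails without the bound on the cardinality, and asked whether $\GHn$ and $\GHn_{\leq R}$ embed bi-Lipschitzly into a Hilbert space, possibly of finite dimension (\cite[\S5.1]{Zav}). The topological dimension of $\GHn$ was later computed in \cite{NYZ}. The full Gromov-Hausdorff space is now known to contain every compact metric space isometrically (\cite{Fuk}).

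Similar problems have been studied for other spaces of unlabelled data. Persistence diagrams with at most $n$ points embed into a Hilbert space coarsely (\cite{MV}) and even bi-Lipschitzly (\cite{BG}). Subsets of the line with at most $n$ points embed bi-Lipschitzly into a Euclidean space (\cite{Kov}), and so do quotients of Euclidean spaces by finite groups (\cite{EB,CIM}). For such quotients, general distortion bounds polynomial in the order of the group are available (see \cite{BDMQV}). In our setting that order is $n!$. Moreover, $\GHn$ is not just a quotient of the cone of distance matrices by relabellings, because multiplicities are forgotten when points collide. We know of no published upper bound on $c_2(\GHn)$.

Our results are the following.

\begin{theoremintro}\label{thm:A}
There is an absolute constant $C$ such that, for every $n\geq 2$, there is a map $G$ from $\GHn$ to a Euclidean space of dimension at most $Cn^6$ satisfying
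$$\GH(X,Y)\leq\|G(X)-G(Y)\|\leq Cn\cdot\GH(X,Y)\quad\text{for all }X,Y\in\GHn.$$
\end{theoremintro}

\begin{theoremintro}\label{thm:B}
For every $n\geq 2$ and $R>0$,
$$\sqrt{n(n-1)/2}\leq c_2(\GHn_{\leq R})\leq c_2(\GHn)\leq Cn.$$
\end{theoremintro}

Thus Zava's question has a positive answer, and the Euclidean distortion has order exactly $n$. The lower bound is a simple consequence of the local description of $\GHn$ given in \cite{IIT}. It is the distortion of the space $\ell_\infty^{n(n-1)/2}$ of labelled distance matrices, so forgetting labels and multiplicities costs only a constant factor. We do not determine the best constant or the best dimension.

Let us outline the proof. To a metric space and a scale we attach a random description, which lists noisy distances between randomly ordered clusters of points. The square root of its law is a vector of $L^2$ that depends only on the isometry class. An individual distance may be relevant at about $\log n$ dyadic scales, so adding noise separately at each of them would lose a factor $\sqrt{\log n}$. To avoid this, we make one description serve a range of scales whose ratio is a fixed power of $n$. This is possible if the description reveals the ordering of the clusters far more accurately than its noise level suggests. The main point is that such accuracy is cheap, because an ordering carries $O(n\log n)$ bits whereas there are about $n^2$ distances. We draw a few alternative orderings that are consistent with the noisy data, and we publish accurately only the entries on which they disagree with the true one.

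Several tools are borrowed. Square roots of probability measures are the usual route from property A to Hilbert space (\cite{Yu}). The distance set is the key invariant in \cite{Zav}. Our clusters are those of single linkage (see \cite{CM}), and we also use convex clustering (\cite{HJBV,TW}). The combination of the Johnson-Lindenstrauss lemma with Kirszbraun's theorem comes from \cite{GK}, and the periodic reuse of coordinates across scales from \cite{Ass}.

\smallskip

Section \ref{sec:back} collects the facts we need about the two distances involved, and Section \ref{sec:clusters} those about clustering. The random descriptions are constructed and analysed in Section \ref{sec:scale}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:proof}, which ends with two questions.

\smallskip

{\bf Notation.} We fix $n\geq 2$ and put $[n]=\{1,\dots,n\}$ and $s_+=\max\{s,0\}$. We write $a\lesssim b$ if $a\leq Cb$ for an absolute constant $C$. The symbol $\|\cdot\|$ denotes a Hilbert norm. Balls are closed.

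\section{The Gromov-Hausdorff distance and the Hellinger distance}\label{sec:back}

Recall that $2\GH(X,Y)$ is the infimum, over all correspondences between $X$ and $Y$, of the supremum of $|d_X(x,x')-d_Y(y,y')|$ over related pairs $(x,y)$, $(x',y')$ (\cite[Theorem 7.3.25]{BBI}). This supremum is the distortion of the correspondence.

Let $\C$ be the convex cone of symmetric $n\times n$ matrices with non-negative entries and zero diagonal, with the supremum norm. A pseudo-metric $d\in\C$ {\em represents} its metric quotient. A map on $\C$ is {\em invariant} if its value at a pseudo-metric depends only on the element of $\GHn$ represented.

The {\em distance set} $\D(d)$ is the set of entries of $d$, and the {\em gaps} of $d$ are the bounded components of $\R\setminus\D(d)$. There are fewer than $n^2$ gaps. Clearly, $\D(X)$ and $\D(Y)$ are at Hausdorff distance at most $2\GH(X,Y)$.

Fix $d\in\C$ and a matrix $v$ with $\|v\|_\infty\leq 1$ such that $d+\varepsilon v\in\C$ for small $\varepsilon>0$. The {\em speed} at $(d,v)$ of a map $f$ from $\C$ to a normed space is
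$$\spd f=\limsup_{\varepsilon\downarrow 0}\frac{\|f(d+\varepsilon v)-f(d)\|}{\varepsilon}.$$
If $\spd f\leq M$ at all $(d,v)$, then $f$ is $M$-Lipschitz on every segment, and hence on $\C$. If $f$ is also invariant, the next lemma shows that it is $10M$-Lipschitz on $\GHn$.

\begin{lemma}\label{lem:path}
Any $X,Y\in\GHn$ are joined by a path in $\GHn$ that is represented by three segments of pseudo-metrics of total length at most $10\GH(X,Y)$.
\end{lemma}
\begin{proof}
Let $\rho=\GH(X,Y)$. In a correspondence of distortion $2\rho$, choose a maximal family of pairs $(x_i,y_i)$ with the $x_i$ distinct and the $y_i$ distinct. Put $X'=\{x_i\}$ and $Y'=\{y_i\}$. By maximality, a point outside $X'$ is related to some $y_i$, and so it lies within $2\rho$ of $x_i$. Hence $X$ retracts onto $X'$ by a map moving points by at most $2\rho$, and $X$ and $X'$ have representatives at distance at most $4\rho$. The same holds for $Y$ and $Y'$. Finally, $X'$ and $Y'$ have representatives at distance at most $2\rho$.
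\end{proof}

Our random objects take values in countable disjoint unions of Euclidean spaces and points, and we identify their laws with densities. The {\em Hellinger distance} between two laws is $h(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_{L^2}$. It dominates the total variation distance. If the law $\mu$ of a random object depends on $d$, the speed of the object is defined as $\spd\sqrt\mu$. Expectations are taken at $d$.

\begin{lemma}\label{lem:speed}
\begin{enumerate}
\item[(a)] Forgetting data, or applying a random transformation that does not depend on $d$, does not increase the speed. For independent objects, $\spd(\eta_1,\dots,\eta_m)^2\leq\sum_i\spd(\eta_i)^2$.
\item[(b)] Suppose that the conditional law of $\eta$ given $\omega$ depends only on $d$ and on a part of $\omega$ taking finitely many values, and that it has speed $s(\omega)$. Then $\spd(\omega,\eta)^2\lesssim\spd(\omega)^2+\E s(\omega)^2$.
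\item[(c)] Given $(\omega,\eta)$, draw $\omega_1,\dots,\omega_L$ independently from the conditional law of $\omega$ given $\eta$, where $L\geq1$. Then $\spd(\omega,\omega_1,\dots,\omega_L,\eta)^2\lesssim L\spd(\omega,\eta)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (a) is standard. For laws $\mu,\nu$ and kernels $\kappa,\kappa'$, we have
$$\sqrt{\mu\kappa}-\sqrt{\nu\kappa'}=(\sqrt\mu-\sqrt\nu)\sqrt{\kappa'}+\sqrt\mu(\sqrt\kappa-\sqrt{\kappa'}).$$
Taking norms gives $h(\mu\kappa,\nu\kappa')\leq h(\mu,\nu)+(\E_\mu h(\kappa,\kappa')^2)^{1/2}$, whence (b). For (c), let $\mu,\nu$ be two laws of $\eta$ and $\kappa,\kappa'$ the corresponding conditional laws of $\omega$. The same identity and (a) give $(\E_\mu h(\kappa,\kappa')^2)^{1/2}\leq 2h(\mu\kappa,\nu\kappa')$. Now apply the first inequality to the $(L+1)$-fold products of the kernels.
\end{proof}

We use three sources of randomness.
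\begin{itemize}
\item A {\em coin with parameter $a$} succeeds with probability $\sin^2(\pi\bar a/2)$, where $\bar a=\min\{a_+,1\}$. This probability lies between $\bar a^2$ and $3\bar a^2$. The law of the coin is $\pi/2$-Lipschitz in $a$ with respect to $h$, and it is locally constant if $a\notin[0,1]$.
\item The {\em rounding of $s\in\R$ at precision $u$} is $u\lfloor s/u\rfloor$, increased by $u$ if a coin with parameter $s/u-\lfloor s/u\rfloor$ succeeds. It is within $u$ of $s$, and its law is $\pi/(2u)$-Lipschitz in $s$.
\item If $\xi$ is a standard Gaussian vector, the law of $z+s\xi$ is $1/(2s)$-Lipschitz in $z$ for the Euclidean norm.
\end{itemize}

\begin{lemma}\label{lem:mmse}
Let $Z$ be a random vector taking at most $M$ values, and let $O=Z+s\xi$, with $\xi$ an independent standard Gaussian vector. If $Z'$ is an independent draw from the conditional law of $Z$ given $O$, then $\E\|Z-Z'\|^2\lesssim s^2\log M$.
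\end{lemma}
\begin{proof}
Let $\hat Z$ be a value of $Z$ nearest to $O$. Then $\E\|Z-Z'\|^2=2\E\|Z-\E(Z|O)\|^2\leq2\E\|Z-\hat Z\|^2$. From $\|O-\hat Z\|\leq\|O-Z\|$ we get $\|\hat Z-Z\|^2\leq 2s\langle\xi,\hat Z-Z\rangle$. Given $Z$, the ratio $\|\hat Z-Z\|/(2s)$ is therefore at most the largest modulus of $M-1$ standard Gaussian variables. The second moment of that maximum is $\lesssim\log M$.
\end{proof}

\section{Clustering points and clustering distances}\label{sec:clusters}

Let $d\in\C$ and $\emptyset\neq A\subseteq[n]$. Let $b(A)$ be the least $t\geq0$ such that $A$ is connected by steps of length at most $t$ inside $A$. Let $e(A)$ be the least entry of $d$ between $A$ and its complement, with $e([n])=\infty$. The {\em persistence} $p(A)=(e(A)-b(A))_+$ is $2$-Lipschitz in $d$ for $A\neq[n]$.

We call $A$ a {\em node} if $p(A)>0$. The nodes are the connected components of the graphs $\{d\leq t\}$, $t\geq0$. Any two of them are nested or disjoint, so there are fewer than $2n$. We put
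$$x_{AA'}=\max\{d(a,a')\mid a\in A,\ a'\in A'\}\in\D(d).$$
If $d$ represents $X$, then the nodes, their persistences and the numbers $x_{AA'}$ can all be read in $X$.

\begin{lemma}\label{lem:length}
Let $X$ be a finite metric space, $o\in X$ and $r>0$. The nodes of diameter at most $r$ contained in the ball of radius $3r/2$ around $o$ have total persistence greater than $r/2$.
\end{lemma}
\begin{proof}
Since $p(X)=\infty$, we may assume that $\diam X>r$. For every node $A$,
\begin{equation}\label{eq:tree}
\sum_{A'\subseteq A}p(A')\geq\diam A+e(A).
\end{equation}
This is clear for singletons. Otherwise, the maximal proper subnodes $A_1,\dots,A_m$ of $A$ satisfy $e(A_i)=b(A)$ and $\diam A\leq\sum_i\diam A_i+(m-1)b(A)$, and \eqref{eq:tree} follows by induction.

Call {\em blocks} the maximal nodes of diameter at most $r$. They partition $X$. Draw an arrow $A\to A'$ between blocks if $\dist(A,A')=e(A)$, which implies $e(A')\leq e(A)$. Among the blocks reachable from that of $o$, choose $A$ with $t=e(A)$ minimal. All blocks $A'$ reachable from $A$ have $e(A')=t$, so their union is a component of $\{d\leq t\}$. This node strictly contains $A$, so it has diameter greater than $r$ and contains a point farther than $r/2$ from $o$.

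Hence there is a directed path of distinct blocks $A_1\ni o,A_2,\dots,A_m$ with $\sum_i(\diam A_i+e(A_i))>r/2$. Stop it as soon as the sum exceeds $r/2$. The blocks retained are at distance at most $r/2$ from $o$, and we apply \eqref{eq:tree} to each of them.
\end{proof}

To merge nearby distances we use convex clustering. Let $u>0$ and $\lambda=u/(4n^2)$. For a vector $x$ with at most $4n^2$ coordinates, let $\Phi(x)$ be the minimiser of
$$y\mapsto\frac12\|y-x\|^2+\lambda\sum_{j<l}|y_j-y_l|.$$
The map $\Phi$ is continuous and commutes with permutations of the coordinates. The following properties are essentially known (see \cite{HJBV,TW}).

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item[(a)] $\|\Phi(x)-x\|_\infty\leq u$, and $\Phi(x)_j=\Phi(x)_l$ whenever $|x_j-x_l|\leq2\lambda$.
\item[(b)] For every $\dot x$ and all small $\varepsilon>0$, $\Phi(x+\varepsilon\dot x)=\Phi(x)+\varepsilon P_\varepsilon\dot x$, where $P_\varepsilon$ is the orthogonal projection onto the vectors constant on the level sets of $\Phi(x+\varepsilon\dot x)$.
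\item[(c)] Suppose that the coordinates of $x$ fall into groups lying in intervals more than $2u$ apart. Translate each group, preserving their order and this separation. Then the coordinates of $\Phi(x)$ undergo the same translations.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $y=\Phi(x)$ is characterised by $x_j-y_j=\lambda\sum_ls_{jl}$, where $s_{jl}=-s_{lj}\in[-1,1]$ and $s_{jl}=1$ if $y_j>y_l$. This gives the first part of (a), and then (c). If $y_j>y_l$, then $s_{ji}\geq s_{li}$ for every third index $i$, so $x_j-x_l>2\lambda$. This completes (a).

Summing the conditions over a level set shows that $\Phi(x)=Px+c$, where the projection $P$ and the vector $c$ depend only on the ordered partition into level sets. For small $\varepsilon$, the ordered partition of $\Phi(x+\varepsilon\dot x)$ is one that occurs for arbitrarily small values of $\varepsilon$. By continuity, its formula also holds at $\varepsilon=0$, which proves (b).
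\end{proof}

\section{Random descriptions of a metric space}\label{sec:scale}

Put $K=2^{\lceil(\log_2n)/12\rceil}$ and $L=\lceil\log_2(500Kn^2)\rceil$. Thus $K\geq2$ and $n\leq K^{12}\lesssim n$. To a {\em level} $k\in\Z$ we attach
$$\sigma=\sigma_k=K^k,\qquad u=\sigma/K,\qquad T=T_k=K^{60}\sigma,\qquad t_\pm=K^{\pm100}\sigma.$$
A {\em radius of level $k$} is a power of two $r$ with $2u\leq r\leq\sigma$. Every power of two has exactly one level. The large exponents only serve to separate the scales.

\subsection{The cost of a level}

Fix $(d,v)$. For small $\varepsilon$, the value of $x_{AA'}$ at $d+\varepsilon v$ is $x_{AA'}+\varepsilon\dot x_{AA'}$, where $|\dot x_{AA'}|\leq1$. Two ordered pairs of nodes of $d$ are in the same {\em $t$-class} if no gap longer than $t$ separates their values $x_{AA'}$.

For a set $S$ of nodes, let $\Gamma(S,t)$ be the group of permutations of $S$ that preserve every $t$-class in $S^2$. Let $V(S,t)$ be the squared Euclidean distance from $\dot x|_{S^2}$ to the vectors constant on the $t$-classes. Define
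$$R(S,t)=V(S,t)+4(4n^2-|S|^2),\qquad H(S,t)=\log|\Gamma(S,t)|+(2n-|S|)\log 2n.$$
Both are non-decreasing in $t$. They are also non-increasing in $S$. Indeed, adding one pair increases $V$ by at most $4$. Moreover, the stabiliser of a node $A$ has index at most $2n$ in $\Gamma(S,t)$ and embeds into $\Gamma(S\setminus\{A\},t)$.

Let $\A_t=\{A\mid p(A)>t\}$. Let $\gamma_k$ be the number of gaps with length in $(t_-,t_+]$, and put
\begin{gather*}
\nu_k=|\A_{t_-}|-|\A_{t_+}|,\qquad R_k=R(\A_{t_+},t_+)-R(\A_{t_-},t_-),\qquad H_k=H(\A_{t_+},t_+)-H(\A_{t_-},t_-),\\
\Delta_k=\gamma_k+n\nu_k+R_k+K^4L^2H_k.
\end{gather*}
By monotonicity, if $\A_{t_+}\subseteq S\subseteq\A_{t_-}$, then
\begin{equation}\label{eq:window}
V(S,t_+)-V(S,t_-)\leq R_k\quad\text{and}\quad\log[\Gamma(S,t_+):\Gamma(S,t_-)]\leq H_k.
\end{equation}

\begin{lemma}\label{lem:cost}
We have $\sum_k\gamma_k\leq\sum_k\Delta_k\lesssim n^2$. Furthermore, $\Delta_k=0$ unless $d$ has a gap with length in $[K^{-124}\sigma_k,K^{100}\sigma_k]$.
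\end{lemma}
\begin{proof}
The numbers $\gamma_k,\nu_k,R_k,H_k$ are the increments over $(t_-,t_+]$ of non-decreasing functions of $t$. The total increments of these functions are at most $n^2$, $2n$, $16n^2$ and $2n\log2n$, respectively. The intervals $(t_-,t_+]$ cover each point $200$ times, and $K^4L^2\log 2n\lesssim n$. This proves the first claim.

A finite positive persistence is a sum of fewer than $n^2\leq K^{24}$ gap lengths. So, if there is no gap in the stated range, then $\gamma_k=\nu_k=0$. In that case the $t_-$-classes are the $t_+$-classes, and $R_k=H_k=0$.
\end{proof}

\subsection{The construction}

A {\em run} of level $k$ on $d\in\C$ consists of the following steps, each using fresh randomness.

\smallskip
{\em Step 1: cells.} Let $\mathcal L(d)$ consist of $0$ and the gap lengths. For $i=1,\dots,n^2$, toss a coin with parameter $8\dist(iT,\mathcal L(d))/T-1$. There are fewer than $n^2$ gaps, so one of the coins is certain to succeed. The {\em threshold} is $\theta=iT$, where $i$ is the first success. No gap length is within $T/8$ of $\theta$.

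The gaps longer than $\theta$ are called {\em cuts}. They divide $\D(d)$ into {\em cells}, numbered $0,\dots,q$ from left to right. Let $\beta_c$ be the minimum of cell $c$. For fixed $\theta$, the cell of each entry is unchanged by small perturbations of $d$.

\smallskip
{\em Step 2: main slots.} For every non-empty $A\subseteq[n]$, toss a coin with parameter $K^5p(A)/\sigma-1$. Let $S$ be the set of successes, so that $\A_{t_+}\subseteq S\subseteq\A_{t_-}$. Let $\omega=(A_1,\dots,A_m)$ be a uniformly random ordering of $S$. For $j=(a,a')\in[m]^2$, write $x_j=x_{A_aA_{a'}}$, and let $c(j)$ be the cell of $x_j$. The {\em pattern} is $\Lambda=(\theta,q,m,c(\cdot))$.

\smallskip
{\em Step 3: residuals.} Let $\mu_c$ be the mean of the $x_j$ with $c(j)=c$, or $\beta_c$ if there is none. Define the vector $\zeta=(z,w)$ by
$$z_j=\Phi(x)_j-\mu_{c(j)},\qquad w_c=(\mu_c-\beta_c-u)_+.$$
It has at most $5n^2$ coordinates, and
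\begin{equation}\label{eq:recover}
|x_j-\beta_{c(j)}-z_j-w_{c(j)}|\leq2u.
\end{equation}

\smallskip
{\em Step 4: labels.} Let $O=\zeta+\sigma\sqrt L\,\xi$, with $\xi$ standard Gaussian. Draw $\omega_1,\dots,\omega_L$ independently from the conditional law of $\omega$ given $(\Lambda,O)$, and let $\zeta^1,\dots,\zeta^L$ be their residual vectors. For each coordinate $j$ of $\zeta$, toss a coin with parameter $\max_a|\zeta_j-\zeta^a_j|/u-1$. If it succeeds, {\em publish} $j$ and the rounding of $\zeta_j$ at precision $u$. Let $U$ consist of $\Lambda$, $O$ and the published data.

\smallskip
{\em Step 5: values.} Let $W=\zeta+\sigma\xi'$, with $\xi'$ standard Gaussian.

\smallskip
{\em Step 6: extra slots.} For each radius $r$ of level $k$, proceed as follows. For every non-empty $A\subseteq[n]$ outside $S$, toss a coin with parameter
$$3n^{-1/2}(y_A^{3/4}-1),\quad\text{where }y_A=16np(A)/r.$$
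Append the successes to $\omega$ in a uniformly random order, and call all members of the resulting list {\em slots}. They are distinct nodes. Let $U_r$ consist of $U$, the length of the list, and the following data for each pair $j$ of positions that involves an extra slot: the cell $c$ of $x_j$, and the rounding of $x_j-\beta_c$ at precision $r$.

\smallskip
We now define a map with values in a Hilbert sum of $L^2$ spaces:
$$f_k(d)=\Big(\sigma\sqrt{\operatorname{law}(U,W)},\ \big(r\sqrt{\operatorname{law}(U_r)}\big)_r\Big).$$
It satisfies $\|f_k\|\leq2\sigma$. It is invariant, because only nodes become slots and the outputs refer to them only through their positions in a random list.

The map $f_k$ does not see the numbers $\beta_c$, so we record them separately. Let $\ell_c$ be the length of the cut preceding cell $c\geq1$, and let $\chi(s)=\min\{1,(2-s)_+\}$. Let $\phi_\theta\in\mathbb C^{n^2}$ have $c$-th coordinate
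$$\frac Tn\,\chi\Big(\frac{\ell_c}{2Kn^2T}\Big)\exp\Big(\frac{\mathrm i\,n\beta_c}{T}\Big)\quad\text{for }1\leq c\leq q,$$
and all other coordinates zero. Put $E_k(d)=(\sqrt{\Prob(\theta)}\,\phi_\theta)_\theta\in\mathbb C^{n^4}$. This map is invariant as well, and $\|E_k\|\leq T$.

\subsection{The upper bound}

\begin{lemma}\label{lem:zeta}
For fixed $(\theta,\omega)$, the vector $\zeta$ has squared Euclidean speed $\lesssim R_k+\gamma_k$, and each of its coordinates has speed at most $2$. Given $\Lambda$, it takes at most $e^{H_k+\nu_k}$ values.
\end{lemma}
\begin{proof}
Let $Q$ be the projection that averages over the level sets of $c(\cdot)$. By Lemma \ref{lem:Phi}(b), the increment of $z$ is $\varepsilon(P_\varepsilon-Q)\dot x$. The values in a $t_-$-class differ by at most $n^2t_-\leq\lambda$, and distinct cells are more than $2u$ apart. By Lemma \ref{lem:Phi}(a), the level sets defining $P_\varepsilon$ are therefore unions of $t_-$-classes, and each of them lies in one cell. A cell lies in one $t_+$-class. Hence, by \eqref{eq:window},
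$$\|(P_\varepsilon-Q)\dot x\|^2=\|\dot x-Q\dot x\|^2-\|\dot x-P_\varepsilon\dot x\|^2\leq V(S,t_+)-V(S,t_-)\leq R_k.$$
The bound on single coordinates is clear. The coordinate $w_c$ vanishes near $d$ unless cell $c$ has diameter at least $u$. In that case the cell contains a gap with length in $[u/n^2,\theta]\subseteq(t_-,t_+]$, so this happens for at most $\gamma_k$ cells.

There are at most $2^{\nu_k}$ possible sets $S$. Two orderings of $S$ with the same pattern differ by an element of $\Gamma(S,t_+)$. If they differ by an element of $\Gamma(S,t_-)$, they give the same $\zeta$, because $\Phi(x)$ is constant on $t_-$-classes. The last claim now follows from \eqref{eq:window}.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\spd(\theta)^2\lesssim\gamma_k/T^2$ and $\spd(f_k)^2+\spd(E_k)^2\lesssim\Delta_k$.
\end{proposition}
\begin{proof}
We use Lemma \ref{lem:speed} throughout. The set $\mathcal L(d)$ consists of the differences of consecutive terms in the sorted list of entries, so it is $2$-Lipschitz for the Hausdorff distance. A coin of Step 1 has speed $\lesssim1/T$, and its law is locally constant unless a gap length is within $T/4$ of $iT$. This proves the first claim. Similarly, $\spd(\omega)^2\lesssim K^{10}\nu_k/\sigma^2$. With Lemma \ref{lem:zeta}, we obtain
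$$\sigma^2\spd(\omega,\Lambda,O)^2\lesssim K^{-120}\gamma_k+K^{10}\nu_k+(R_k+\gamma_k)/L.$$
Since $L\lesssim K$ and $LK^{10}\lesssim n$, Lemma \ref{lem:speed}(c) gives
$$\sigma^2\spd(\omega,\omega_1,\dots,\omega_L,\Lambda,O)^2\lesssim\gamma_k+n\nu_k+R_k.$$

Given these data, what is published about coordinate $j$ has speed $\lesssim1/u$. It has speed zero unless $\max_a|\zeta_j-\zeta_j^a|\geq u$. By Lemmas \ref{lem:mmse} and \ref{lem:zeta}, applied conditionally on $\Lambda$, the expected number of such coordinates is at most
$$Lu^{-2}\,\E\|\zeta-\zeta^1\|^2\lesssim K^2L^2(H_k+\nu_k).$$
So publishing adds $\lesssim K^4L^2(H_k+\nu_k)\lesssim\Delta_k$ to $\sigma^2\spd^2$. Step 5 adds $\lesssim R_k+\gamma_k$. Thus
\begin{equation}\label{eq:UW}
\sigma^2\spd(\omega,U,W)^2\lesssim\Delta_k.
\end{equation}

In Step 6, the coin of a set $A\notin S$ is locally certain to fail unless $y_A\geq1$. Since $p(A)<2\sigma/K^5$, only the $\nu_k$ nodes in $\A_{t_-}\setminus\A_{t_+}$ matter. For such a node and $y_A\geq1$, the coin satisfies $r^2\spd^2\lesssim ny_A^{-1/2}$. Its success probability is $\lesssim n^{1/2}(p(A)/r)^{3/2}$. Both bounds are geometric in $r$. The sum of the first over the radii with $y_A\geq1$ is $\lesssim n$. As $r>\sigma/K$, the sum of the second is $\lesssim n^{1/2}K^{-6}\leq1$. Each extra slot is involved in at most $4n$ roundings, each of speed $\lesssim1/r$. Therefore
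$$\sum_rr^2\spd(U_r)^2\lesssim\sum_rr^2\spd(\omega,U)^2+n\nu_k\lesssim\Delta_k,$$
by \eqref{eq:UW} and $\sum_rr^2\leq2\sigma^2$.

Finally, each coordinate of $\phi_\theta$ has speed $\lesssim1$, and it vanishes near $d$ unless $T<\ell_c\leq4Kn^2T\leq t_+$. Since $\|\phi_\theta\|\leq T$, we get $\spd E_k\lesssim T\spd(\theta)+\sqrt{\gamma_k}\lesssim\sqrt{\gamma_k}$.
\end{proof}

\subsection{The lower bound}

We first show that a description, together with the space it came from, nearly determines the residuals. For $X\in\GHn$, define a vector $\hat\zeta_X(U)$ as follows. Its $j$-th coordinate is the published value, if there is one. Otherwise, it is the least median of the conditional law of $\zeta_j$ given $(\Lambda,O)$, for runs on $X$. (If $\Lambda$ is impossible for $X$, we take $0$.) A run on $X$ is {\em accurate} if $\|\zeta-\hat\zeta_X(U)\|_\infty\leq2u$. It is {\em $r$-dense} if every ball of radius $9r/2$ in $X$ contains a slot of diameter at most $r$, in the list built for the radius $r$.

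\begin{lemma}\label{lem:good}
A run is accurate with probability at least $1-1/(100K)$. For each radius $r$ of its level, it is $r$-dense with probability at least $19/20$.
\end{lemma}
\begin{proof}
Condition on $(\omega,\Lambda,O)$, and suppose that $\zeta_j$ is more than $2u$ away from the median. Independently for each $a$, with probability at least $1/2$, the value $\zeta_j^a$ equals the median or lies on its other side. In that case $j$ is published. So accuracy fails with probability at most $5n^22^{-L}\leq1/(100K)$.

Now condition on $\omega$, and choose a maximal set of points at mutual distances greater than $3r$. The balls of radius $3r/2$ around them are disjoint, and it suffices to find a slot of diameter at most $r$ in each. Fix one of these balls. Let $n'$ be the number of nodes of diameter at most $r$ inside it, and assume that none of them is in $S$. By Lemma \ref{lem:length}, their values $y_A$ add up to more than $8n$. Those with $y_A\geq2$ thus add up to more than $4n$, and their coins have parameters at least $1.2\,n^{-1/2}y_A^{3/4}$. By H\"older's inequality, the squares of these parameters add up to at least
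$$1.44\,n^{-1}(4n)^{3/2}(n')^{-1/2}\geq11\sqrt{n/n'}.$$
All these coins fail with probability at most $\exp(-11\sqrt{n/n'})\leq2n'/(121n)$. The sum over the balls is at most $4/121<1/20$.
\end{proof}

\begin{lemma}\label{lem:ends}
Let $\rho=\GH(X,Y)\leq100\sigma_k$, and let $\theta$ be a threshold of level $k$ that is possible for both $X$ and $Y$. Then the spaces have the same number of cells, and their cell minima $\beta_c$ and $\beta'_c$ satisfy
$$|\beta_c-\beta_c'|\leq2\sup_{l\in\Z}\|E_l(X)-E_l(Y)\|.$$
\end{lemma}
\begin{proof}
The distance sets are at Hausdorff distance at most $2\rho$. So a gap of either space that is longer than $4\rho$ has a {\em partner} in the other: a gap containing its midpoint, whose endpoints are within $2\rho$ of its own. Consider any level $l$ with $4\rho<T_l/8$, and a threshold of that level possible for both spaces. No gap length is within $T_l/8$ of it, so partnership is an order-preserving bijection between the cuts. This applies to $l=k$.

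We have $\beta_0=\beta_0'=0$. For $c\geq1$, let $\ell>T_k$ be the length of the $c$-th cut of $X$. Choose $l$ with $2n^2T_l\leq\ell<2Kn^2T_l$. Then $T_l>K^{34}\sigma_k$, so $4\rho<T_l/8$ and $|\beta_c-\beta_c'|\leq2\rho\leq T_l/n$.

Let $\theta'$ be a threshold of level $l$ that is possible for $X$. Our gap is a cut for $\theta'$, and it gives a coordinate of $E_l(X)$ equal to
$$\sqrt{\Prob_X(\theta')}\,(T_l/n)\exp(\mathrm i\,n\beta_c/T_l).$$
The same coordinate of $E_l(Y)$ is a non-negative multiple of $\exp(\mathrm i\,n\beta'_c/T_l)$, possibly zero. Since $\sin s\geq s/2$ on $[0,1]$, the two differ by at least $\sqrt{\Prob_X(\theta')}\,|\beta_c-\beta_c'|/2$. Square and sum over $\theta'$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $r$ be a power of two with $50r\leq\GH(X,Y)<100r$, and let $k$ be its level. Then $\|f_k(X)-f_k(Y)\|\geq r/10$, or $\|E_l(X)-E_l(Y)\|\geq r/2$ for some $l$.
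\end{proposition}
\begin{proof}
Suppose that both alternatives fail. Then the laws of $(U,W)$ for $X$ and $Y$ are within $r/(10\sigma)$ in total variation, and those of $U_r$ are within $1/10$.

Let $\mathcal B$ be the set of values of $U$ with $\|\hat\zeta_X(U)-\hat\zeta_Y(U)\|_\infty>6r$. We first bound its probability. For $U\in\mathcal B$, take the first coordinate $j$ at which the difference exceeds $6r$. Put $\tau(U,W)=1$ if $W_j$ is closer to $\hat\zeta_X(U)_j$ than to $\hat\zeta_Y(U)_j$, and $\tau(U,W)=-1$ otherwise. For $U\notin\mathcal B$, put $\tau=0$.

In an accurate run on $X$ with $U\in\mathcal B$, the value $\zeta_j$ lies on the side of $\hat\zeta_X(U)_j$, at distance at least $3r-2u\geq r$ from the midpoint of the two estimates. As $r\leq\sigma$, averaging $\tau$ over $\xi'$ then gives at least $\Prob(|\xi'_j|\leq r/\sigma)\geq r/(2\sigma)$. The symmetric statement holds for $Y$. With $\eta=1/(100K)$, Lemma \ref{lem:good} yields
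$$\E_X\tau\geq\frac r{2\sigma}\Prob_X(\mathcal B)-2\eta,\qquad\E_Y\tau\leq2\eta.$$
On the other hand, $\E_X\tau-\E_Y\tau\leq r/(5\sigma)$. Since $\sigma/r\leq K$, we obtain $\Prob_X(\mathcal B)\leq0.4+8K\eta=0.48$.

Couple a run on $X$ with a run on $Y$ so that their outputs $U_r$ agree with probability at least $0.9$. As $0.1+0.48+2\eta+2/20<1$, there are two accurate and $r$-dense runs with the same $U_r$ and with $U\notin\mathcal B$. We mark the data of the run on $Y$ by primes.

The residuals satisfy $\|\zeta-\zeta'\|_\infty\leq6r+4u\leq8r$, and Lemma \ref{lem:ends} gives $|\beta_c-\beta_c'|\leq r$ for all $c$. For a pair $j$ of main positions, \eqref{eq:recover} implies $|x_j-x_j'|\leq r+16r+4u\leq20r$. For the other pairs the cells and roundings agree, so $|x_j-x_j'|\leq3r$.

Let $I$ be the set of positions at which both slots have diameter at most $21r$. The diameter of the slot in position $a$ is $x_{(a,a)}$, so $I$ contains every position at which one of the two slots has diameter at most $r$. For each position in $I$, pick a point in each of the two slots. The chosen points are $9r/2$-dense in $X$ and in $Y$. Pairing them by position gives a correspondence of distortion at most $20r+42r$. Hence $\GH(X,Y)\leq9r+31r<50r$, a contradiction.
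\end{proof}

\section{The space of metric spaces of at most $n$ points embeds with distortion $O(n)$}\label{sec:proof}

By Lemmas \ref{lem:path} and \ref{lem:cost} and Propositions \ref{prop:upper} and \ref{prop:lower}, the Hilbert sum of the maps $f_k-f_k(0)$ and $E_k$ already has distortion $O(n)$. It remains to reduce the dimension. We first do so at each level, using two classical results.
\begin{itemize}
\item Every set of $M\geq2$ points in a Hilbert space has a $1$-Lipschitz map to a Euclidean space of dimension $O(\log M)$ that shrinks distances by a factor of at most $2$ (\cite{JL}).
\item A $1$-Lipschitz map from a subset of a Hilbert space to a Hilbert space has a $1$-Lipschitz extension to the whole space (Kirszbraun, see \cite[Chapter 1]{BL}).
\end{itemize}

\begin{lemma}\label{lem:finite}
There are $M\lesssim n^4$ and invariant maps $g_k\colon\C\to\R^M$, $k\in\Z$, such that $g_k(0)=0$, $\|g_k\|\leq2T_k$, $\spd(g_k)^2\lesssim\Delta_k$, and
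$$\sup_k\|g_k(X)-g_k(Y)\|>\GH(X,Y)/2500\quad\text{for all distinct }X,Y\in\GHn.$$
\end{lemma}
\begin{proof}
Shorten every gap of $d$ that is longer than $t_+$ to length $t_+$, keeping the order of the entries. We claim that $f_k(d)$ is unchanged. Each persistence either is unchanged or is at least $t_+$ before and after, so the coins of Steps 1, 2 and 6 keep their laws. Each cell is merely translated. By Lemma \ref{lem:Phi}(c), this does not affect $\zeta$, and it does not affect the differences $x_j-\beta_c$. The claim follows.

So all values of $f_k$ are attained on matrices with entries at most $n^2t_+$. The map $f_k$ is $O(n)$-Lipschitz on $\C$. A grid in that box therefore gives a $\delta$-net of $f_k(\C)$, with $\delta=\sigma/(1000K)$, having $\exp(O(n^2\log n))$ points. By the two results above, there is a $1$-Lipschitz map $\Psi_k$ to a Euclidean space of dimension $O(n^2\log n)$ such that
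$$\|\Psi_k(y)-\Psi_k(y')\|\geq\|y-y'\|/2-3\delta\quad\text{for }y,y'\in f_k(\C).$$
Put $g_k=(\Psi_kf_k-\Psi_kf_k(0),E_k)$. Every radius $r$ of level $k$ satisfies $r/20-3\delta\geq r/25$, so the conclusion follows from Propositions \ref{prop:upper} and \ref{prop:lower}.
\end{proof}

To combine the levels in finitely many coordinates, we tag each of them with the number of long gaps.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $a>70$ be an absolute integer constant, to be chosen, and let $J=a+250$. Let $\psi_k(d)\in\R^{n^2}$ be the square root of the law of the number $q$ of cuts in Step 1 at level $k+a$. It is an invariant unit vector. For fixed $\theta$, the number $q$ is locally constant. By Proposition \ref{prop:upper} and Lemma \ref{lem:cost},
$$\sum_kT_k\spd\psi_k\lesssim K^{-a}\sum_k\sqrt{\gamma_{k+a}}\lesssim n^2K^{-a}\leq2^{24-a}.$$
We choose $a$ so that
\begin{equation}\label{eq:tag}
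\sum_k2T_k\spd\psi_k\leq10^{-5}\quad\text{at all }(d,v).
\end{equation}

Let $I_k=[K^{-130}\sigma_k,K^{130}\sigma_k]$. The thresholds used for $\psi_k$ lie above $I_k$, and they lie below $I_l$ for every $l\geq k+J$. Hence, if a gap has length in $I_l$, every value of $q$ possible for $\psi_k$ exceeds every value possible for $\psi_l$. We conclude that
\begin{equation}\label{eq:orth}
\text{if $d$ has a gap with length in $I_l$, then $\psi_k(d)\perp\psi_l(d)$ for all $k\leq l-J$.}
\end{equation}

Let $(\mathbf e_i)$ be the standard basis of $\R^J$, indexed by the residues modulo $J$, and define
$$G(d)=\sum_{k\in\Z}\mathbf e_{k\bmod J}\otimes\psi_k(d)\otimes g_k(d)\in\R^J\otimes\R^{n^2}\otimes\R^M.$$
The target has dimension $O(n^6)$. The series converges as $k\to-\infty$, because $\|g_k\|\leq2T_k$. For large $k$, Lemma \ref{lem:cost} shows that $g_k$ has speed zero on the segment from $0$ to $d$, so $g_k(d)=0$. We write
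\begin{equation}\label{eq:split}
G(d')-G(d)=\sum_k\underbrace{\mathbf e_{k\bmod J}\otimes\psi_k(d)\otimes(g_k(d')-g_k(d))}_{=:\,D_k}+\sum_k\mathbf e_{k\bmod J}\otimes(\psi_k(d')-\psi_k(d))\otimes g_k(d').
\end{equation}

{\em Upper bound.} Consider a finite partial sum of $G$, and take $d'=d+\varepsilon v$. The terms $D_k$ with $\Delta_k=0$ are $o(\varepsilon)$. The others are pairwise orthogonal, by Lemma \ref{lem:cost} and \eqref{eq:orth}. With \eqref{eq:tag}, the speed of the partial sum is therefore $\lesssim(\sum_k\Delta_k)^{1/2}+1\lesssim n$. By Lemma \ref{lem:path}, $G$ is $O(n)$-Lipschitz on $\GHn$.

{\em Lower bound.} Let $d$ and $d'$ represent $X$ and $Y$, with $\rho=\GH(X,Y)>0$. By \eqref{eq:tag} and Lemma \ref{lem:path}, the second sum in \eqref{eq:split} has norm at most $10^{-4}\rho$.

Call a level $k$ {\em coarse} if $\rho\leq K^{-140}\sigma_k$. Suppose that $k$ is coarse and $D_k\neq0$. Then $g_k$ has non-zero speed somewhere on the path of Lemma \ref{lem:path}, so some space on that path has a gap with length in $[K^{-124}\sigma_k,K^{100}\sigma_k]$. Its distance set is within $10\rho$ of $\D(X)$, and so $X$ has a gap with length in $I_k$. By \eqref{eq:orth}, $D_k$ is orthogonal to all $D_l$ with $l<k$.

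Choose $k$ with $\|D_k\|>\rho/2500$, and project onto the residue class of $k$. Since $\|D_k\|\leq4T_k$, we have $\rho\leq K^{74}\sigma_k$. So all higher levels in this class are coarse, and discarding them does not increase the norm of the sum. If $k$ is coarse, the remaining sum has norm at least $\|D_k\|$. If it is not, then
$$\sum_{l\leq k-J}\|D_l\|\leq8K^{60-J}\sigma_k<8K^{200-J}\rho\leq10^{-4}\rho.$$
In both cases, $\|G(X)-G(Y)\|\geq(4-1-1)\cdot10^{-4}\rho$. Rescaling $G$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Only the first inequality remains, and by scaling we may assume that $R=2$. Let $N=n(n-1)/2$. As in \cite{IIT}, we find a cube of $\ell_\infty^N$ in $\GHn_{\leq2}$. Take a matrix whose entries above the diagonal are $1+j/n^2$, $j=1,\dots,N$, and perturb each of them by at most $\delta=1/(10n^2)$. All the resulting matrices are metrics with non-zero values in $(1,2)$. A correspondence of distortion at most $2\delta$ between two of them is a bijection that preserves every unordered pair. Hence $\GH(d,d')=\|d-d'\|_\infty/2$ on this cube.

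An embedding of the cube into a Hilbert space with distortion $D$ is differentiable almost everywhere (see \cite[Chapter 6]{BL}). After scaling, a derivative is a linear map $A$ with $\|v\|_\infty\leq\|Av\|\leq D\|v\|_\infty$. Averaging over $v\in\{-1,1\}^N$ gives $D^2\geq\E\|Av\|^2=\sum_j\|Ae_j\|^2\geq N$.
\end{proof}

\subsection{Questions about the dimension and the constant}

The cube above also shows that the target of a bi-Lipschitz embedding has dimension at least $n(n-1)/2$. We do not expect the exponent $6$ in Theorem \ref{thm:A} to be sharp.

\begin{question}
Does $\GHn$ embed with distortion $O(n)$ into a Euclidean space of dimension $O(n^2)$?
\end{question}

Our constant is very large, mainly because each gap is charged to many levels.

\begin{question}
Does $c_2(\GHn)/n$ converge? If so, is the limit $1/\sqrt2$, as it is for $\ell_\infty^{n(n-1)/2}$?
\end{question}

\end{document}
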